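# Linear Relaying Achieves the Capacity of Large Dual-Hop Networks with Hardware Impairments

Claude

*Autonomous unpublished manuscript*

**Abstract**—Transceiver impairments impose a ceiling on the rate of dual-hop relaying. The known ceilings belong to particular protocols, and for a single relay decode-and-forward (DF) has a higher ceiling than amplify-and-forward (AF). This paper considers the limit over all protocols when $K$ source–destination pairs share $K$ relays. We prove that linear relays achieve the entire capacity region, up to an average loss per pair that vanishes as $K$ grows. The result covers all block lengths and relay maps, and all fixed or fading channels whose normalized matrices have bounded norm and small entries. With impaired receivers it is uniform in the transmit powers. For matched unitary channels we obtain the limiting capacity per pair in closed form. At high power it equals the AF ceiling, which no protocol can then exceed.

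## I. Introduction

A relay can amplify, decode or compress its received signal, or decode a function of several codewords. Björnson, Matthaiou and Debbah [1] compared the first two options under hardware impairments of levels $\kappa_1,\kappa_2$ on the two hops. They showed that the signal-to-noise-and-distortion ratio (SNDR) saturates at $1/(\kappa_1^2+\kappa_2^2+\kappa_1^2\kappa_2^2)$ for AF and at $1/\max(\kappa_1^2,\kappa_2^2)$ for DF. Their capacities, like those in later work on large impaired systems [2], refer to a fixed protocol.

The limit over all protocols is poorly understood, even with ideal hardware. For a single flow, the cut-set bound is achievable within a gap linear in the network size [3], and a linear gap is unavoidable [4]. AF is asymptotically or approximately optimal when many relays serve a fixed number of streams [5]–[7]. For multiple flows, AF rates were studied in [8], [9], and the ergodic sum capacity of two pairs is known within a constant [10]. The $K\times K\times K$ network has $K$ degrees of freedom [11]. Nonlinear processing can be essential here: with two pairs and fixed real gains, linear relays reach only $4/3$ of the $2$ degrees of freedom [12].

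This paper shows that the advantage of nonlinear relaying disappears in large networks with bounded SNDR. To our knowledge, no such result was available when the numbers of pairs and relays are of the same order. The contributions are as follows:

- Every code for a dense dual-hop network can be replaced by one with linear relays, at a total rate loss of $o(K)$ (Theorem 1). Thus decoding, compression, lattice computation and all other nonlinear relay operations give no first-order gain.
- For matched unitary channels we find the limiting capacity per pair (Theorem 2) and its ceiling (Corollary 1).

Section II gives the model and Section III the main result. Section IV derives the ceilings, Section V evaluates them, and Section VI concludes. The longer proofs are in the appendices.

### A. Notation

The Euclidean norm is $|\cdot|$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. Scalar functions act on symmetric matrices through their eigenvalues. Information is in nats and rates are in bits. The letter $W$, with or without decorations, denotes a standard Gaussian vector independent of everything introduced before it. We write $\mathrm{mmse}(V|\mathcal F)\triangleq\mathbb E|V-\mathbb E[V|\mathcal F]|^2$. For random vectors in $\mathbb R^d$, $\mathcal W(U,U'|\mathcal F)$ is $d^{-1/2}$ times the expected 1-Wasserstein distance between their conditional laws. Removing conditioning cannot increase $\mathcal W$. The letter $c$ denotes absolute constants.

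## II. Signal and System Model

### A. Distortion Noise from Impairments

There are $K$ sources, $K$ relays and $K$ destinations, each with one antenna, and no direct links. Unequal numbers are covered by adding nodes with zero gains. We use the multi-user form of the model in [1]. In one use of hop $\ell\in\{1,2\}$, receiver $i$ observes
$$y_i=\sum_j h_{ij}(s_j+\eta_{\mathrm t,j})+\eta_{\mathrm r,i}+\nu_i. \tag{1}$$
The noises are independent and circularly-symmetric Gaussian. The variances of $\eta_{\mathrm t,j}$, $\eta_{\mathrm r,i}$ and $\nu_i$ are $\kappa_{\ell,\mathrm t}^2P_\ell$, $\kappa_{\ell,\mathrm r}^2P_\ell\sum_j|h_{ij}|^2$ and $N_\ell>0$. Here $P_\ell$ is the power budget of each transmitter and $\kappa_{\ell,\mathrm t}\le1$. The aggregate level of impairments is $\kappa_\ell^2\triangleq\kappa_{\ell,\mathrm t}^2+\kappa_{\ell,\mathrm r}^2$.

The gain matrices are either fixed or i.i.d. over time. All nodes know them in advance.

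### B. Arbitrary and Linear Relaying

Source $k$ has an independent message for destination $k$. A code uses the first hop $n$ times. Each relay then applies an arbitrary map to its received block, and the second hop is used $n$ times. The budgets bound the expected power over the block, for every realization of the gains. Rates are normalized by $2n$. The capacity region is $\mathcal C$ and the sum capacity is $C_{\rm sum}$.

A relay is *linear* if it multiplies the $2n$ real coordinates of its block by a matrix, which may depend on the gains. The region achievable with linear relays is $\mathcal C_{\rm lin}$. Sources and destinations remain unrestricted.

### C. Dense Networks

The normalized gains of hop $\ell$ are
$$\hat h_{ij}\triangleq h_{ij}\sqrt{\frac{P_\ell}{\kappa_{\ell,\mathrm r}^2P_\ell\sum_l|h_{il}|^2+N_\ell}} .$$
For $L\ge1$, the network is *$L$-dense* if, in every use of each hop,
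$$\|(\hat h_{ij})\|\le L,\qquad \max_{i,j}|\hat h_{ij}|\le K^{-1/L}. \tag{2}$$

**Remark 1 (Role of Impairments).** Suppose the gains are i.i.d. Nakagami-$m$ with uniform phases. With probability tending to one, the matrix has norm $O(\sqrt K)$, all rows have energy of order $K$, and all entries are $O(\sqrt{\log K})$. If $\kappa_{\ell,\mathrm r}>0$, then (2) holds with one $L$ for all transmit powers. Under ergodic fading, we apply the results to the network that omits the vanishing fraction of uses violating (2). Ideal hardware is covered when the total received SNR is bounded.

## III. Capacity Analysis

We first state an inequality for a single block. Let $H,G$ be real $Kd\times Kd$ matrices of norm at most $L$, whose $d\times d$ blocks $H_{ij},G_{ki}$ have norm at most $K^{-1/L}$. For $0\le\kappa\le1$, consider
$$Y_i=\sum_jH_{ij}(X_j+\kappa\eta_j)+Z_i,\qquad V_i=f_i(Y_i),\qquad D_k=\sum_iG_{ki}V_i+Z'_k, \tag{3}$$
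where all $\eta_j,Z_i,Z_k'$ are independent standard Gaussian vectors in $\mathbb R^d$. The power constraints are $\mathbb E|X_j|^2\le d$ and $\mathbb E|V_i|^2\le d$.

**Proposition 1.** *For every $L\ge1$ and $\varepsilon>0$ there is a $K_0$ with the following property. Let $d\ge K\ge K_0$. Let the $X_j$ be independent, each with at most $e^{L^2d}$ values, and let the $f_i$ be any measurable maps, subject to the power constraints. Then there are a time-sharing variable $\Upsilon$, inputs $\bar X_j$ that are independent and finite-valued given $\Upsilon$, and linear relay maps depending only on $\Upsilon$, which meet the power constraints and whose outputs $\bar D_k$ satisfy*
$$\sum_k\big[I(X_k;D_k)-I(\bar X_k;\bar D_k|\Upsilon)\big]_+\le\varepsilon Kd .$$

*Proof:* See Appendix B. ∎

The proof shows that a typical destination sees the relays as linear maps plus independent Gaussian noise. This idea goes back to Bussgang [13] and underlies the Gaussian equivalence theorems for scalar nonlinearities with Gaussian inputs [14]. Here the inputs are arbitrary codebooks and $d$ may be arbitrarily large compared with $K$. Central limit bounds that deteriorate with the dimension, such as those in [15], therefore do not suffice. We obtain uniformity in $d$ by first revealing a small amount of information about each source and each relay.

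**Theorem 1.** *For every $L\ge1$ and $\varepsilon>0$ there is a $K_0$ such that the following holds in every $L$-dense network with $K\ge K_0$. For each $(R_k)\in\mathcal C$ there is $(R'_k)\in\mathcal C_{\rm lin}$ with*
$$\frac1K\sum_k|R_k-R_k'|\le\varepsilon .$$

*Proof:* Take a sequence of reliable codes and put $d=2n$. Error probabilities depend only on the marginal channel to each destination. We may therefore merge the relays' transmit distortions into the destination noises. Whitening these noises multiplies the normalized second-hop rows by factors of at most one. For each realization of the gains, the code then has the form (3).

We have $I(X_k;D_k)\le I(X_k;Y_1,\dots,Y_K|X_j,j\ne k)\le L^2d/2$. By Fano's inequality, long reliable codes thus have at most $e^{L^2d}$ messages per source. Moreover, the average of $I(X_k;D_k)$ over the gains is at least $d(R_k\log 2-o(1))$.

Apply Proposition 1 to each realization, and treat a block as one symbol. Random coding with coded time sharing, with interference treated as noise, achieves the average of $I(\bar X_k;\bar D_k|\Upsilon)$ per symbol [16]. Once the time-sharing sequence is fixed, the relays are linear. Rates can always be lowered, so the claim follows after rescaling $\varepsilon$. ∎

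**Remark 2 (Scope).** The threshold $K_0$ does not depend on the gains or their distribution. The value produced by the proof is very large. The theorem reduces the capacity problem to linear relays, but does not give a formula for $\mathcal C_{\rm lin}$ in general.

## IV. Fundamental Limits: Exact Capacity and Ceilings

A network is *matched* if its gain matrices are $\sqrt{\rho_1}\,U$ and either $\sqrt{\rho_2}\,U^*$ or $\sqrt{\rho_2}\,U^T$, where $U$ is unitary. Define the per-hop SNDRs and the AF SNDR as
$$x_\ell\triangleq\frac{P_\ell\rho_\ell}{P_\ell\rho_\ell\kappa_\ell^2+N_\ell},\qquad \gamma_{\rm AF}\triangleq\frac{x_1x_2}{1+x_1+x_2}.$$
Expanding $\gamma_{\rm AF}$ gives the variable gain SNDR of [1]. Let $\hat f$ be the upper concave envelope on $[0,\infty)^2$ of $f(x,y)\triangleq\log\big(1+\frac{xy}{1+x+y}\big)$.

**Theorem 2.** *Consider matched networks with $\max_{i,j}|U_{ij}|\le K^{-b}$ for a fixed $b>0$, such as Fourier or normalized Hadamard matrices. Then*
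$$\lim_{K\to\infty}\frac{C_{\rm sum}}K=\frac{\hat f(x_1,x_2)}{2\log2}.$$
*If $\gamma_{\rm AF}\ge e-1$, the limit is $\frac12\log_2(1+\gamma_{\rm AF})$. If $\kappa_{1,\mathrm r},\kappa_{2,\mathrm r}>0$, the convergence is uniform in $P_1,P_2$.*

*Proof:* See Appendix B. ∎

**Corollary 1.** *In Theorem 2, suppose $\kappa_{1,\mathrm r},\kappa_{2,\mathrm r}>0$ and $\kappa_1^2+\kappa_2^2+\kappa_1^2\kappa_2^2<1/(e-1)$. As $K,P_1,P_2\to\infty$ in any manner,*
$$\frac{C_{\rm sum}}K\to\frac12\log_2\Big(1+\frac1{\kappa_1^2+\kappa_2^2+\kappa_1^2\kappa_2^2}\Big). \tag{4}$$

*Proof:* We have $x_\ell\to\kappa_\ell^{-2}$, and the convergence in Theorem 2 is uniform. ∎

**Remark 3 (Small Entries Are Necessary).** For $U=I$, DF achieves the cut-set value $\frac12\log_2(1+\min(x_1,x_2))$ per pair. The upper bound on linear relaying in the proof of Theorem 2 holds for every unitary $U$. Hence Theorem 1 fails without the second condition in (2).

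### A. Design Guidelines

Let $\kappa_1=\kappa_2=\kappa$, and let the target rate $R$ per pair satisfy $x\triangleq2^{2R}-1>e-1$. In large matched networks, every protocol needs $\kappa^2\le\sqrt{1+1/x}-1$. In [1] this condition was derived for AF, while DF needed only $\kappa^2\le1/x$. When every relay hears many sources, more elaborate relay processing cannot make up for lower hardware quality.

## V. Numerical Illustrations

The table evaluates the ceilings for $\kappa_1=\kappa_2=\kappa$, in bits per channel use and pair.

| $\kappa$ | Capacity ceiling (4) | DF ceiling of an isolated link |
|---|---|---|
| 0.08 | 3.15 | 3.65 |
| 0.10 | 2.83 | 3.33 |
| 0.175 | 2.05 | 2.54 |

## VI. Conclusions

Hardware impairments keep the SNDR of every receiver bounded. In a dense dual-hop network, this makes linear relaying optimal to first order in the number of pairs, throughout the capacity region. For matched channels, the AF ceiling of [1] is the ceiling of the network itself. The true order of the $o(K)$ loss remains open, as does a formula for $\mathcal C_{\rm lin}$ under Rayleigh fading.

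## Appendix A: Useful Lemmas

We use the Efron–Stein inequality, the Donsker–Varadhan formula, and the Gaussian logarithmic Sobolev and Talagrand inequalities [17]. We also use the identities [18], [19]
$$\frac{d}{ds}I(V;T_s|\mathcal F)=\tfrac12\mathrm{mmse}(V|\mathcal F,T_s),\qquad \frac{d}{ds}\mathrm{mmse}(V|\mathcal F,T_s)=-\mathbb E\|\mathrm{Cov}(V|\mathcal F,T_s)\|_F^2, \tag{5}$$
where $T_s=\sqrt sV+W$. Finally, if $F(x)=\mathbb Eg(x+\sqrt tW)$, the Hermite expansion gives
$$\mathrm{Var}\,g(x+\sqrt tW)=\sum_{p\ge1}\frac{t^p}{p!}\|\nabla^pF(x)\|_F^2. \tag{6}$$
The variance of a vector or matrix is the sum of the variances of its entries.

Part (ii) of the first lemma is a variant of the Wasserstein continuity of entropy in [20].

**Lemma 1.** *(i) Let $\Delta_s\triangleq\mathrm{mmse}(V|\mathcal F)-\mathrm{mmse}(V|\mathcal F,T_s)$. For every $U$,*
$$\mathrm{mmse}(V|\mathcal F)-\mathrm{mmse}(V|\mathcal F,U)\le\Delta_s+\tfrac2sI(V;U|\mathcal F),\qquad \mathbb E\,\mathrm{tr}\big(\mathrm{Cov}(V|\mathcal F)-\tfrac1s\big)_+\le\Delta_s .$$
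*(ii) If $w=\mathcal W(U,U'|\mathcal F)$, then $|h(U+W|\mathcal F)-h(U'+W|\mathcal F)|\le c(d\sqrt w+dw+1)$.*

*Proof:* (i) By (5),
$$\tfrac s2\mathrm{mmse}(V|\mathcal F,T_s)\le I(V;T_s|\mathcal F)\le I(V;U|\mathcal F)+\tfrac s2\mathrm{mmse}(V|\mathcal F,U).$$
This is the first claim. Linear estimation gives $\mathrm{mmse}(V|\mathcal F,T_s)\le\mathbb E\,\mathrm{tr}\min(\mathrm{Cov}(V|\mathcal F),1/s)$, which is the second.

(ii) By Jensen's inequality we may take $\mathcal F$ trivial. Couple optimally and put $E=U-U'$. Splitting the noise gives
$$I(U;U+W)\le I(U';U'+\sqrt{1-a}\,W)+I(E;E+\sqrt aW).$$
The first term is at most $I(U';U'+W)-\frac d2\log(1-a)$. The maximum entropy bound $h(Y)\le d\log(\mathbb E|Y|/\sqrt d)+\frac d2\log(2\pi e)+1$ shows that the second is at most $dw/\sqrt a+1$. Take $a=\min(w,1/2)$ and use symmetry. ∎

For $0<\sigma\le1/4$, call a centered vector $\xi\in\mathbb R^d$ *$\sigma$-regular* if, for all vectors $u$, random variables $U$ and functions $F$:

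- (R1) $\mathbb Ee^{\langle u,\xi\rangle}\le e^{|u|^2/(4\sigma)}$.
- (R2) $\mathbb E\|\mathrm{Cov}(\xi|U)-\mathrm{Cov}\,\xi\|_1\le4\sigma^{-2}\big(I(\xi;U)+\sqrt{dI(\xi;U)}\big)$.
- (R3) $\mathrm{Var}F(\xi)\le2\,\mathbb E\,\mathrm{Var}\big(F(\xi)\,|\,\xi+\sigma^{-1/2}W\big)$.

Property (R1) passes to concatenations of independent vectors. It implies $\mathrm{Cov}\,\xi\preceq I/(2\sigma)$. For any random matrix $B$ with $\|B\|\le b$, it also implies
$$\sigma\,\mathbb E|\mathbb E[\xi|U]|^2\le I(\xi;U),\qquad \sigma\,\mathbb E|B\xi|^2\le\mathbb E\|B\|_F^2+2b^2I(\xi;B). \tag{7}$$
Both follow from the Donsker–Varadhan formula. For the second, fix $B$, put $s=\sigma/(2b^2)$, and note that $\mathbb Ee^{s|B\xi|^2}=\mathbb Ee^{\sqrt{2s}\langle W,B\xi\rangle}\le e^{s\|B\|_F^2/\sigma}$.

The next lemma is in the spirit of the measure decompositions of [21]–[23].

**Lemma 2.** *A standard Gaussian vector is $\sigma$-regular. If $X$ is finite-valued with $\mathbb E|X|^2\le d$, there is a finite-valued $S$ with $I(X;S)\le3\sigma d$ such that $X-\mathbb E[X|S]$ is $\sigma$-regular given each value of $S$.*

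*Proof:* For a law $\mu$ on the support of $X$, let
$$\Psi(\mu)=2I(X;\sqrt\sigma X+W)+\sigma\,\mathrm{tr}\,\mathrm{Cov}X+\sigma\log\det(I+\mathrm{Cov}X).$$
Each term is nonnegative and concave in $\mu$, and is at most $\sigma d$ at the given law. Choose $S$ to minimize $I(X;S)+\mathbb E\Psi(\mu_S)$, where $\mu_S$ is the conditional law. This amounts to evaluating the convex envelope of a continuous function on a simplex, so a finite-valued minimizer exists. It has $I(X;S)\le3\sigma d$.

Condition on a value of $S$. No further conditioning on a variable $U$ can improve the minimum. Hence each term of $\Psi$ has Jensen gap at most $I(X;U)$.

The first gap gives $2I(U;\sqrt\sigma X+W)\le I(U;X)$. Let $U$ be a fair sign that multiplies the law by $1\pm a(F-\mathbb EF)$, and let $a\to0$. This gives (R3).

The second gap gives the first inequality in (7). Let $U$ indicate an event of vanishing probability on which $X$ has law $\nu$. Then $\sigma|\mathbb E_\nu X-\mathbb E_{\mu_S}X|^2\le D(\nu\|\mu_S)$, and the Donsker–Varadhan formula gives (R1).

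For (R2), let $\Sigma=\mathrm{Cov}X$ and $E=(I+\Sigma)^{-1/2}(\mathrm{Cov}(X|U)-\Sigma)(I+\Sigma)^{-1/2}$. Since $\mathbb E\,\mathrm{tr}E\le0$, the third gap gives $\mathbb E\,\mathrm{tr}(E-\log(I+E))\le I(X;U)/\sigma$. Now use $x-\log(1+x)\ge\frac14\min(x^2,|x|)$ and $\|I+\Sigma\|\le1/\sigma$.

For a standard Gaussian, (R1) is immediate. The same argument proves (R2), with $E=\mathrm{Cov}(\xi|U)-I$ and the bound $-\mathbb E\log\det\mathrm{Cov}(\xi|U)\le2I(\xi;U)$. Property (R3) holds because the squared maximal correlation is $\sigma/(1+\sigma)$. ∎

The third lemma replaces the weak part of a sum by Gaussian noise and leaves the strong part in place. It does not assume independence.

**Lemma 3.** *Let $\mathcal H$ be a $\sigma$-field, let $\xi_j\in\mathbb R^d$ be finitely many square-integrable vectors, and put $\mathcal H_j=\sigma(\mathcal H,\xi_l:l\ne j)$. Let $B_j,O_j$ be bounded $\mathcal H$-measurable matrices with $\|B_j\|^2\le\lambda$, and let $\Sigma\succeq0$ be $\mathcal H$-measurable. Put $\xi_j'=\xi_j+\sqrt aW_j$ and $\xi_j''=\xi_j+\sqrt aW_j'$, and define*
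$$\begin{aligned}
dw&=\sum_j\mathbb E\big(|B_j\xi_j|^2+|O_j\xi_j|^2+\|B_j\|_F^2\big),& dw'&=\sum_j\mathbb E\,\mathrm{rank}\,O_j,\\
d\varepsilon_0&=\mathbb E\Big|\sum_jB_j\mathbb E[\xi_j|\mathcal H_j]\Big|^2,& d\varepsilon_1&=\sum_j\mathbb E\big|B_j\mathbb E[\xi_j|\mathcal H_j,\xi_j',\xi_j'']\big|^2,\\
d\varepsilon_2&=\mathbb E\Big\|\sum_jB_j\mathrm{Cov}(\xi_j|\mathcal H_j,\xi'_j)B_j^T-\Sigma\Big\|_1 .
\end{aligned}$$
*If $0<\delta\le1$ and $a\lambda\le\delta^2/4$, then*
$$\mathcal W\Big(\sum_j(O_j+B_j)\xi_j,\ \sum_jO_j\xi_j+\Sigma^{1/2}W\Big|\mathcal H\Big)\le c\delta+\frac c{\delta^2}\Big[\sqrt{\varepsilon_0}+\varepsilon_2+\sqrt{(\varepsilon_1+a\lambda w)(w+w')}+a\sqrt\lambda\,w\Big].$$

*Proof:* By duality, it suffices to test against a 1-Lipschitz function $\varphi$ that may depend on $\mathcal H$. At a cost of $c\delta\sqrt d$, we add Gaussian noise of variance $\delta^2$ to both vectors and apply the Lasry–Lions regularization [24] to $\varphi$. Then $\psi\triangleq\sqrt d\,\nabla\varphi$ satisfies $|\psi|\le\sqrt d$ and $\|\nabla\psi\|\le c/\delta$. For $0<\theta<1$, let
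$$D=\sum_j(O_j+\sqrt\theta B_j)\xi_j+\sqrt{1-\theta}\,\Sigma^{1/2}W+\delta W'.$$
Let $\bar\psi$ and $J$ be the conditional means of $\psi(D)$ and $\nabla\psi(D)$ given $\mathcal H$ and all $\xi_j$. Gaussian integration by parts gives
$$2\sqrt{\theta d}\,\frac{d}{d\theta}\mathbb E\varphi(D)=\sum_j\mathbb E\langle B_j\xi_j,\bar\psi\rangle-\sqrt\theta\,\mathbb E\,\mathrm{tr}(J\Sigma). \tag{8}$$

Fix $j$ and omit it from $B,O,\xi$. Let $\Pi$ project onto the range of $O$. Realize $\delta W'$ as the sum of $\sqrt{\theta a}BW_j$, $\frac\delta2\Pi W''$ and an independent Gaussian vector of covariance at least $\delta^2I/2$. Then $D$ depends on $\xi$ only through $\xi'$ and $U\triangleq O\xi+\frac\delta2\Pi W''$. Write
$$\mathbb E[\psi(D)|\mathcal H_j,\xi,W_j]=\bar\psi+\sqrt{\theta a}\,JBW_j+r,$$
where $r$ collects the Hermite terms of degree at least two in $W_j$. Then $\mathbb E|r|^2$ is at most the mean squared norm of the Hessian in $W_j$. The first term of (6), applied to $\nabla\psi\,B$ and the remaining noise, therefore gives $\mathbb E|r|^2\le ca^2\lambda\,\mathbb E\|B\|_F^2/\delta^4$.

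Let $e=\mathbb E[\xi|\mathcal H_j,\xi']$. Its Jacobian in $\xi'$ is $\mathrm{Cov}(\xi|\mathcal H_j,\xi')/a$. Integration by parts in $W_j$ yields
$$\mathbb E\langle B\xi,\bar\psi\rangle=\sqrt\theta\,\mathbb E\,\mathrm{tr}\big(JB\,\mathrm{Cov}(\xi|\mathcal H_j,\xi')B^T\big)+\mathbb E\langle Be,\bar\psi\rangle+\mathbb E\langle B(\xi-e),\psi(D)\rangle-\mathbb E\langle B(\xi-e),r\rangle .$$
We sum each of the four terms over $j$.

1. The first cancels the last term of (8), up to $cd\varepsilon_2/\delta$.

2. In the second, split $e=e^0+(e-e^0)$ with $e^0=\mathbb E[\xi|\mathcal H_j]$. The terms $e^0$ contribute at most $d\sqrt{\varepsilon_0}$. Against $e-e^0$ we may subtract from $\bar\psi$ its value at $\xi=0$, which is $\mathcal H_j$-measurable. The Lipschitz bound then gives $cd\sqrt{\varepsilon_1w}/\delta$.

3. Let $e^U=\mathbb E[\xi|\mathcal H_j,\xi',U]$. The third term equals $\mathbb E\langle B(e^U-e),\psi(D)-\psi(D-U)\rangle$. Apply Lemma 1(i) to $B\xi$ with $s=1/(a\lambda)$. The observation $T_s$ can be simulated from $\xi''$, and $U$ carries information at most $2\mathbb E|O\xi|^2/\delta^2$. Hence $\sum_j\mathbb E|B(e^U-e)|^2\le d(\varepsilon_1+4a\lambda w/\delta^2)$. Also $\sum_j\mathbb E|U|^2\le d(w+w')$. The Cauchy–Schwarz inequality gives the third term of the claimed bracket.

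4. The fourth contributes at most $cda\sqrt\lambda\,w/\delta^2$.

Integrating (8) over $\theta$ completes the proof. ∎

**Lemma 4.** *Let $2K$ independent $\sigma$-regular vectors $\xi_j$ be divided into groups $J_1,\dots,J_M$. Let $\|H\|\le2L$, $\|H_{ij}\|\le K^{-1/L}$ and $t\ge1/(4M)$. Let the data of relay $i$ consist of the vectors $\sum_{j\in J_m}H_{ij}\xi_j+\sqrt tW_{i,m}$, $m\le M$, and private randomness. Let $\Phi$ be a sum of bounded vector-valued functions, each depending on the data of at most two of the $K$ relays. For $K$ large in terms of $L,\sigma,M$,*
$$\mathrm{Var}\,\Phi\le C(L,\sigma,M)\sum_i\mathbb E|\Phi-\Phi^{(i)}|^2,$$
*where $\Phi^{(i)}$ is obtained by redrawing the noises and private randomness of relay $i$.*

*Proof:* The Efron–Stein inequality bounds $\mathbb E\,\mathrm{Var}(\Phi|\xi)$ by the sum on the right. It remains to treat $F(\xi)=\mathbb E[\Phi|\xi]$.

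For $j\in J_m$ and large $K$, the noises $\sqrt tW_{i,m}$ of any two relays can be written as $\sigma^{-1/2}H_{ij}W$ plus an independent Gaussian remainder. So $F$, as a function of $\xi_j$, is a Gaussian smoothing of variance $1/\sigma$. The Efron–Stein inequality, (R3) and (6) give
$$\mathrm{Var}F\le2\sum_j\sum_{p\ge1}\frac{\sigma^{-p}}{p!}\mathbb E\|\nabla_j^pF\|_F^2 .$$
The tensors $\nabla_j^pF$, $j\in J_m$, are obtained from the $p$th derivative in the means of the relays' $m$th vectors by a matrix with blocks $H_{i_1j}^T\otimes\dots\otimes H_{i_pj}^T$. Only tuples $(i_1,\dots,i_p)$ with at most two distinct entries occur.

This matrix is a submatrix of $(H^T)^{\otimes p}$, and it has at most $2^{p+1}K^3$ blocks. Its squared norm is thus at most $c_p=\min\{(2L)^{2p},2^{p+1}K^{3-2p/L}\}$. For large $K$, $\sup_pc_p(\sigma t)^{-p}$ is bounded in terms of $L,\sigma,M$. Applying (6) to the noises of each group gives $\mathrm{Var}F\le C(L,\sigma,M)\,\mathbb E\,\mathrm{Var}(\Phi|\xi)$. ∎

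## Appendix B: Proofs of the Main Results

### Proof of Proposition 1

**Parameters.** Given $L$ and $\varepsilon$, choose in order: $\sigma$ small, an integer $M$ large, $\delta$ small, and an integer $\bar r$ large. Next choose
$$\Lambda_1=1,\ \beta_1,\ \gamma_1,\ \Lambda_2,\ \beta_2,\ \gamma_2,\ \dots,\ \gamma_{\bar r},$$
with each $\beta_r$, $\gamma_r$ and $1/\Lambda_{r+1}$ small in terms of everything before it. In particular, the windows $[\gamma_r,2\gamma_r+2\Lambda_r^{-2}]$ are disjoint. Finally, take $K$ large. Step 2 selects one index $r$, and we write $\Lambda=\Lambda_r$ and $\beta=\beta_r$.

A constant $C_\sigma,C_M,C_\Lambda$ or $C_\beta$ depends only on $L$, the indicated parameter and earlier ones. Terms $o(\cdot)$ refer to $K\to\infty$ and are uniform in $d$, the channels and the code. We write $\epsilon_*$ for any quantity that these choices make as small as we wish in terms of $L,\sigma,M,\delta$. Examples are positive powers of $C_M/\bar r$, $C_\Lambda\beta$ and $C_\beta\gamma_r$. The symbol $\bar{\mathbb E}$ denotes expectation combined with the average over the relay index $i$ or the destination index $k$.

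**Step 1: Decomposing the relay inputs.** Apply Lemma 2 to each source independently, and let $S=(S_j)$. Give each of the $2K$ vectors $X_j,\eta_j$ an independent uniform label in $\{1,\dots,M\}$. Draw $t$ uniformly from $[\frac1{4M},\frac1{2M}]$ and $\gamma$ uniformly from $[\gamma_r,2\gamma_r]$.

Unless stated otherwise, all laws, means, covariances and informations are conditional on $S$ and these random parameters. All estimates on expectations are then averaged over them. We subtract $\mathbb E[X_j|S_j]$ from $X_j$, and absorb the resulting shift of $Y_i$ into $f_i$.

Write $Z_i=\sqrt t\sum_{m\le M}W_{i,m}+Z_i^*$, where $Z_i^*$ has variance $\tau=1-Mt\ge1/2$ per coordinate. Give $W_{i,m}$ the label $m$. We call $X_j,\eta_j$ *source atoms* and $W_{i,m}$ *noise atoms*, and denote all atoms by $\xi_j$, with $\xi_k=X_k$ for $k\le K$. They are independent and $\sigma$-regular. Let $J_m$ be the set of atoms with label $m$. Extending $H$ by the coefficients of the new atoms gives $\|H\|\le2L$ and
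$$Y_i=\sum_m\zeta_{i,m}+Z_i^*,\qquad \zeta_{i,m}=\sum_{j\in J_m}H_{ij}\xi_j .$$

We omit the index $i$ when possible. Let $\Sigma_m=\mathrm{Cov}\,\zeta_m\preceq C_\sigma I$. Its mean over the labels is at most $(C_\sigma/M)I$. Its variance over the labels is at most $\sum_j\|H_{ij}\mathrm{Cov}(\xi_j)H_{ij}^T\|_F^2=o(d)$, with the sum over source atoms. So for any random matrices with $\|A\|\le3\Lambda$,
$$\bar{\mathbb E}\|A\Sigma_m^{1/2}\|_F^2\le\frac{C_\sigma}M\bar{\mathbb E}\|A\|_F^2+o(d). \tag{9}$$

Next, the density $p_m$ of $\zeta_m$ satisfies
$$\bar{\mathbb E}|\nabla\log p_m(\zeta_m)+\Sigma_m^{-1}\zeta_m|^2=o(d). \tag{10}$$
To see this, apply Lemma 3 to the source atoms in $J_m$, with $B_j=H_{ij}$, $O_j=0$, $\lambda=K^{-2/L}$, $a=\lambda^{-1/3}$ and $\Sigma=\Sigma_m-tI$. On average over $i$, (7) and (R2) give $w\le C_\sigma$, $\varepsilon_0=0$, $\varepsilon_1\le C_\sigma/a$ and $\varepsilon_2\le C_\sigma/\sqrt a$. The smoothing parameter of Lemma 3 is arbitrary, so the distance is $o(1)$.

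By Lemma 1(ii), the divergence of $\zeta_m$ from $\mathcal N(0,\Sigma_m)$ at $t=1/(4M)$ is $o(d)$ on average. By de Bruijn's identity, its derivative in $t$ is minus one half of the expectation in (10). Averaging over $t$ proves (10).

**Step 2: Constructing the relay matrices.** Put $T_i=\sqrt\gamma V_i+W$, independently for each relay, and let $T=(T_i)$. Given any signals or noises of the network, $T_i$ carries at most $\gamma d/2$ nats about $V_i$. For one relay and $0\le m\le M$, define
$$\mathcal G_m=\sigma(T_i,\zeta_1,\dots,\zeta_m),\qquad \hat V_m=\mathbb E[V|\mathcal G_m],\qquad \Xi_m=\mathrm{Cov}(V|\mathcal G_m).$$
Let $d\Delta$ be the average over the relays of
$$\sum_{m=0}^M\Big[\mathrm{mmse}(V|\mathcal G_m)-\mathrm{mmse}(V|\mathcal G_m,V+\Lambda W,V+\Lambda W')+\gamma_r\mathbb E\|\Xi_m\|_F^2\Big].$$
By (5), the mmse difference and the last term are each at most the decrease of $s\mapsto\mathrm{mmse}(V|\zeta_1,\dots,\zeta_m,\sqrt sV+W)$ over the $r$th window. This function lies in $[0,d]$, and the windows are disjoint. We can therefore fix $r$ with $\Delta\le2(M+1)/\bar r=\epsilon_*$.

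For $1\le m\le M$, put
$$b_m=\mathbb E[Z^*|\mathcal G_m]/\tau,\qquad \Xi_m'=\mathrm{Cov}(Z^*|\mathcal G_m)/\tau,\qquad \Gamma_m=\mathrm{Cov}(V,Z^*|\mathcal G_m)/\tau .$$
Differentiate the Gaussian density of $Z^*$. As functions of $\zeta_1+\dots+\zeta_m$, the log-likelihood of $T_i$ has gradient $b_m$ and Hessian $(\Xi_m'-I)/\tau$, and $\hat V_m$ has Jacobian $\Gamma_m$. We claim that
$$\mathbb E|b_m|^2\le4\gamma_rd,\qquad \mathbb E\|\Xi_m'-I\|_F^2\le C_M\gamma_rd . \tag{11}$$
The first bound holds for every $t$, since $\mathbb E|\mathbb E[Z^*|\mathcal G_m]|^2\le2\tau I(Z^*;\mathcal G_m)$. For the second, let $u=mt$. The revealed noise $\sqrt t\sum_{l\le m}W_{i,l}$ is a Gaussian observation of $Z_i$ at SNR $u/(1-u)$. The second identity in (5) then says that $\frac d{du}\mathbb E|b_m|^2$ equals the mean squared Frobenius norm of the Hessian. Averaging over $t$ gives the claim.

A cross-covariance factors through a contraction, so $\Gamma_m=\tau^{-1/2}\Xi_m^{1/2}\Theta\,\Xi_m'^{1/2}$ with $\|\Theta\|\le1$. Define the truncation
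$$\hat\Gamma_m=\tau^{-1/2}\min(\Xi_m,\Lambda^2)^{1/2}\,\Theta\,\min(\Xi'_m,1)^{1/2}.$$
Then $\|\hat\Gamma_m\|\le\sqrt2\Lambda$ and $\tau\hat\Gamma_m\hat\Gamma_m^T\preceq\Xi_m$, so $\mathbb E\|\hat\Gamma_m\|_F^2\le2d$. Moreover,
$$\sqrt\tau(\Gamma_m-\hat\Gamma_m)=\Xi_m^{1/2}\Theta(\Xi_m'^{1/2}-1)_++(\Xi_m^{1/2}-\Lambda)_+\Theta\min(\Xi'_m,1)^{1/2}.$$
The first summand has squared Frobenius norm at most $\|\Xi_m\|_F\|\Xi'_m-I\|_F$, and trace norm at most $(\mathrm{tr}\,\Xi_m)^{1/2}\|\Xi_m'-I\|_F$. For the second summand, the two bounds are $\mathrm{tr}(\Xi_m-\Lambda^2)_+$ and $\Lambda^{-1}\mathrm{tr}(\Xi_m-\Lambda^2)_+$. Lemma 1(i), (11) and the definition of $\Delta$ give
$$\bar{\mathbb E}\|\Gamma_m-\hat\Gamma_m\|_F^2\le C_M\sqrt\Delta\,d,\qquad \Lambda\,\bar{\mathbb E}\|\Gamma_m-\hat\Gamma_m\|_1\le\epsilon_*d .$$

Define
$$A_m=\mathbb E[\hat\Gamma_M|\mathcal G_{m-1}]\quad(1\le m\le M+1),\qquad \bar A=\mathbb E\hat\Gamma_M .$$
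The matrix $\bar A$ will be the linear relay map. It depends only on $S$ and the parameters.

The sequence $\Gamma_m+\hat V_mb_m^T=\mathbb E[VZ^{*T}|\mathcal G_m]/\tau$ is a martingale, and $\mathbb E\|\hat V_mb_m^T\|_1\le2\sqrt{\gamma_r}\,d$. Consequently,
$$\Lambda\,\bar{\mathbb E}\|A_{m+1}-\hat\Gamma_m\|_1\le\epsilon_*d,\qquad \Lambda\,\bar{\mathbb E}\big\|\bar A-\mathbb E[VZ^{*T}]/\tau\big\|_1\le\epsilon_*d . \tag{12}$$
Since $\|\cdot\|_F^2\le\|\cdot\|\,\|\cdot\|_1$, it follows that $\bar{\mathbb E}\|\Gamma_m-A_{m+1}\|_F^2\le\epsilon_*d$. The martingale $(A_m)$ satisfies $\sum_m\mathbb E\|A_{m+1}-A_m\|_F^2\le2d$. Together with (9), this gives
$$\sum_{m<M}\bar{\mathbb E}\|(\Gamma_m-A_m)\Sigma_m^{1/2}\|_F^2+\bar{\mathbb E}\|\Gamma_M\Sigma_M^{1/2}\|_F^2\le\Big(\frac{C_\sigma}M+\epsilon_*\Big)d . \tag{13}$$

**Step 3: Linearizing each relay.** Let $A$ be $\mathcal G_{m-1}$-measurable with $\|A\|\le\sqrt2\Lambda$. Put $\phi=\hat V_m-A\zeta_m$, $U=\phi/\Lambda+W$ and $\mathcal G=\sigma(\mathcal G_{m-1},U)$. Let $\mathcal D$ be the average divergence of the law of $\zeta_m$ given $\mathcal G$ from $\mathcal N(0,\Sigma_m)$. The gradient of the log density ratio is
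$$\big(\nabla\log p_m(\zeta_m)+\Sigma_m^{-1}\zeta_m\big)+b_m+(\Gamma_m-A)^TW/\Lambda .$$
The logarithmic Sobolev inequality, (10) and (11) give
$$\Lambda^2\mathcal D\le2\,\bar{\mathbb E}\|(\Gamma_m-A)\Sigma_m^{1/2}\|_F^2+\epsilon_*d .$$
Also, $\mathcal D$ bounds the average of $I(\zeta_m;U|\mathcal G_{m-1})$. Now write
$$\hat V_m-\hat V_{m-1}-A\zeta_m=(\phi-\mathbb E[\phi|\mathcal G])+(\mathbb E[V|\mathcal G]-\hat V_{m-1})-A\,\mathbb E[\zeta_m|\mathcal G].$$
The first term has mean square at most $2\Lambda^2\mathcal D$, by (5). The second has mean square at most $\Delta d+2\Lambda^2\mathcal D$, by Lemma 1(i). The third has mean square at most $C_\sigma\Lambda^2\mathcal D$, by Talagrand's inequality.

Take $A=A_m$ for $m<M$, and $A=0$ for $m=M$. The errors are martingale differences, apart from the terms $A\,\mathbb E[\zeta_m|\mathcal G_{m-1}]$. These have mean square at most $C_\sigma\Lambda^2\gamma_rd$, by (7) applied to $\zeta_m/(2L)$. Summing and using (13), we obtain
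$$V=\hat V_0+\sum_{m<M}A_m\zeta_m+\tilde V+e,\qquad \tilde V\triangleq V-\hat V_M,\qquad \bar{\mathbb E}|e|^2\le\Big(\frac{C_\sigma}M+\epsilon_*\Big)d . \tag{14}$$

We also need the power $q_i=\mathbb E|\bar A_iY_i|^2$, averaged over $S$ and the parameters. Since $V$ is a function of $Y$, integration by parts gives $-\mathbb E[V\nabla\log p_m(\zeta_m)^T]=\mathbb E[VZ^{*T}]/\tau$. By (10) and (12), the average of $|\mathbb E\langle V_i,\bar A_iY_i\rangle-q_i|$ is at most $\epsilon_*d$. Since $\mathbb E\langle V_i,\bar A_iY_i\rangle\le\sqrt{dq_i}$,
$$\frac1K\sum_i(\sqrt{q_i}-\sqrt d)_+^2\le\epsilon_*d . \tag{15}$$

**Step 4: Separating the strong links.** The end-to-end matrix $\bar F=G\,\mathrm{diag}(\bar A_i)H$ has norm at most $C_\Lambda$. For a threshold $\alpha$, split each block $\bar F_{kj}$ according to its squared singular values:

- the strong part $O_{kj}$ has those above $\alpha$;
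- the middle part has those in $(\alpha^6,\alpha]$;
- the weak part $\bar B_{kj}$ has the rest.

For the desired link we set $O_{kk}=\bar F_{kk}$ instead. Among the first $\lceil1/\beta\rceil$ terms of $\beta,\beta^6,\beta^{36},\dots$, choose $\alpha$ so that the middle parts have total expected squared Frobenius norm at most $C_\Lambda\beta Kd$.

We have $\sum_j\mathrm{rank}\,O_{kj}\le C_\Lambda d/\alpha$. For each of the three parts $E$, both $\sum_jE_{kj}E_{kj}^T$ and $\sum_kE_{kj}^TE_{kj}$ are at most $C_\Lambda I$. Each part has norm at most $C_\beta$ as a block matrix. Indeed, for $j\neq k$ the strong and middle parts satisfy $|\langle u,E_{kj}v\rangle|\le\alpha^{-3}|\bar F_{kj}^Tu||\bar F_{kj}v|$, and the Cauchy–Schwarz inequality applies. The weak part is the remainder.

Call user $k$ *retained* if $k\notin J_M$. From now on, other users contribute zero to averages over $k$. For a retained user define
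$$\Omega_k=\Big(X_k,\ \big(O_{kj}(\xi_j+\omega W_{kj})\big)_{j\notin J_M}\Big),$$
where $\omega=1/C_\Lambda$ is small enough that $\omega^2\sum_jO_{kj}O_{kj}^T\preceq I$. For other users let $\Omega_k$ be empty. The rank bound gives $I(\xi;\Omega_k)\le C_\beta d$.

We use the pinning argument of [25]. Draw $\lceil\sqrt{\gamma_r}K\rceil$ such observations, with fresh noises and independent uniform indices. The indices join the random parameters. Together the observations carry at most $I(T;\xi)\le\gamma_rKd$ nats about $T$. By the chain rule, some initial segment $Q$ of them satisfies
$$\frac1K\sum_kI(T;\Omega_k|Q)\le\sqrt{\gamma_r}\,d,\qquad I(\xi;Q)\le C_\beta\sqrt{\gamma_r}\,Kd . \tag{16}$$
The variable $Q$ consists of separate observations of the individual atoms. The atoms therefore remain independent given $Q$.

For $j\notin J_M$, let $\mathcal H_j$ be generated by $T$, $Q$ and all atoms outside $J_M\cup\{j\}$. We claim that
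$$\sum_{j\notin J_M}I(\xi_j;\mathcal H_j)\le C_\beta\sqrt{\gamma_r}\,Kd . \tag{17}$$
The contribution of $Q$ is at most $I(\xi;Q)$, so we consider that of $T$. By independence, conditioning on more atoms can only increase the information between $\xi_j$ and $T$. For a noise atom, conditioning on all other atoms gives at most $\gamma_rd$.

For the source atoms, let $\iota(p)$ be the information between $T$ and a random subset containing each of them with probability $p$, given the noise atoms outside $J_M$. Then $\iota$ is convex and $\iota(1)\le\gamma_rKd$. Since the labels are random, the source atoms contribute at most $\iota'(1-1/M)\le M\iota(1)$. This proves (17).

**Step 5: Replacing the weak terms by Gaussian noise.**

*(a) The terms $\tilde V_i$.* Given $T$, $Q$ and all atoms, the $\tilde V_i$ are independent and centered. Apply Lemma 3 to them under this conditioning, with $B_i=G_{ki}$, $O_i=0$, $a=\Lambda^2$, $\lambda=K^{-2/L}$ and
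$$\Sigma=\Sigma^*_k\triangleq\sum_iG_{ki}\,\mathbb E[\Xi_{i,M}]\,G_{ki}^T\ \succeq\ \tau\sum_iG_{ki}\bar A_i\bar A_i^TG_{ki}^T\triangleq\bar\Sigma_k^* .$$
On average over $k$, we have $w\le2L^2$, $\varepsilon_0=0$ and $\varepsilon_1\le L^2\Delta$.

To bound $\varepsilon_2$, let $\Xi''=\min(\mathrm{Cov}(V|\mathcal G_M,V+\Lambda W),\Lambda^2)$. The truncation error and $\mathbb E\Xi_M-\mathbb E\Xi''$ are both positive semidefinite. By Lemma 1(i), each has average trace at most $\Delta d$. Lemma 4 gives $\mathrm{Var}\sum_iG_{ki}\Xi''_iG_{ki}^T=o(d)$. Thus $\varepsilon_2\le2L^2\Delta+o(1)$, and the average distance is at most $c\delta+\epsilon_*$.

*(b) The terms with label $m<M$.* Their coefficient matrix is $\bar F+\tilde F$, restricted to $J_m$, where $\tilde F=G\,\mathrm{diag}(A_{i,m}-\bar A_i)H$ has mean zero. Redrawing the noises of relay $i$ changes $\tilde F_{kj}$ by $G_{ki}A'H_{ij}$, for some $A'$ with $\|A'\|\le3\Lambda$. For a source atom $j$, Lemma 4 therefore gives
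$$\mathbb E|\tilde F_{kj}^Tu|^2\le C_\Lambda\sum_i\|H_{ij}\|^2|G_{ki}^Tu|^2=o(1)|u|^2,$$
$$\mathrm{Var}(\tilde F_{kj}\tilde F_{kj}^T)\le C_\Lambda\sum_i\|G_{ki}\|^2\,\mathbb E\|H_{ij}\tilde F_{kj}^T\|_F^2=o(1)\,\mathbb E\|\tilde F_{kj}\|_F^2 .$$
For a noise atom, $\|\tilde F_{kj}\|=o(1)$ directly. Hence $\sum_j(\tilde F_{kj}\tilde F_{kj}^T)^2$ has expected trace $o(d)$. Let $\Pi_k$ project onto its eigenvectors with eigenvalues at most $\alpha^{12}$. Then $\mathbb E\,\mathrm{rank}(I-\Pi_k)=o(d)$ and $\|\Pi_k\tilde F_{kj}\|^2\le\alpha^6$.

Put $B_{kj}=\bar B_{kj}+\Pi_k\tilde F_{kj}$ for $j\neq k$, and $B_{kk}=0$. The matrix $\bar F+\tilde F-O-B$ has norm at most $C_\beta$ and expected squared Frobenius norm at most $\epsilon_*Kd$. It is a function of $T$ and the atoms with smaller labels, so it carries at most $\gamma_rKd$ nats about the atoms in $J_m$. By (7), its contribution has average mean square at most $\epsilon_*d$, and we discard it.

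Next consider
$$\Phi=\sum_{j\in J_m}(\bar B_{kj}+\tilde F_{kj})\,\mathrm{Cov}(\xi_j)\,(\bar B_{kj}+\tilde F_{kj})^T .$$
Let $y_i=\sum_{j\in J_m}H_{ij}\mathrm{Cov}(\xi_j)(\bar B_{kj}+\tilde F_{kj})^T$, so that $\sum_i\|y_i\|_F^2\le C_\Lambda d$. Redrawing relay $i$ changes $\Phi$ by at most $C_\Lambda\|G_{ki}\|(\|y_i\|_F+\|G_{ki}\|_F)$ in Frobenius norm. Lemma 4 gives $\mathrm{Var}\,\Phi=o(d)$. Replacing $\bar B+\tilde F$ by $B$ changes $\Phi$ by $o(d)$ in expected trace norm. Since $\mathbb E\tilde F=0$,
$$\Sigma^{(m)}_k\triangleq\mathbb E\Phi\ \succeq\ \sum_{j\in J_m}\bar B_{kj}\mathrm{Cov}(\xi_j)\bar B_{kj}^T\triangleq\bar\Sigma^{(m)}_k .$$

Apply Lemma 3 to the atoms in $J_m\setminus\{k\}$, with the matrices $B_{kj},O_{kj}$, and with $a=\alpha^{-2}$, $\lambda=4\alpha^6$ and $\Sigma=\Sigma^{(m)}_k$. Let $\mathcal H$ be generated by $T$, $Q$, $X_k$ and the atoms with labels other than $m$ and $M$.

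The fields $\mathcal H_j$ of the lemma are exactly those in (17), and they do not depend on $k$. We can therefore average over $k$, using $\|B\|\le C_\beta$ for $\varepsilon_0$ and $\sum_kB_{kj}^TB_{kj}\preceq C_\Lambda I$ for $\varepsilon_1$ and $\varepsilon_2$. The pair $\xi_j',\xi_j''$ adds at most $d/a$ nats. By (7), (R2) and (17), the averages satisfy
$$w\le C_\Lambda,\qquad w'\le C_\Lambda/\alpha,\qquad \varepsilon_0\le C_\beta\sqrt{\gamma_r},$$
$$\varepsilon_1\le C_\Lambda\alpha^2+C_\beta\sqrt{\gamma_r},\qquad \varepsilon_2\le C_\Lambda\alpha+C_\beta\gamma_r^{1/4}+o(1).$$
Since $\alpha\le\beta$, the average distance is again at most $c\delta+\epsilon_*$.

**Step 6: Comparing the rates.** Define
$$U_k=\sum_{j\notin J_M}O_{kj}\xi_j+\Big(\Sigma_k^*+\sum_{m<M}\Sigma_k^{(m)}\Big)^{1/2}W .$$
Define $\bar U_k$ in the same way, using the smaller covariances $\bar\Sigma_k^*$ and $\bar\Sigma_k^{(m)}$.

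Start from (14). Apply Step 5(a), and then Step 5(b) for $m=M-1,\dots,1$. At each stage, every other term is either $\mathcal H$-measurable or independent Gaussian noise. On average over $k$,
$$\mathcal W\Big(\sum_iG_{ki}(V_i-\hat V_{i,0}),\ U_k\,\Big|\,T,Q,X_k\Big)\le w_0\triangleq\frac{C_\sigma}{\sqrt M}+cM\delta+\epsilon_* .$$

Now consider the linear relays. By (9), the term $\bar A\zeta_M$ has average mean square at most $(C_\sigma/M+o(1))d$. Step 5(b) applies with $\tilde F=0$, after which we remove the conditioning on $T$. The noises $Z_i^*$ are independent of $Q$ and the atoms, and contribute the covariance $\bar\Sigma_k^*$. Hence, on average over $k$,
$$\mathcal W\Big(\sum_iG_{ki}\bar A_iY_i,\ \bar U_k\,\Big|\,Q,X_k\Big)\le w_0 .$$

Write $\lesssim$ for an inequality up to nonnegative errors whose average over $k$ is at most $cd(\sqrt{w_0}+w_0)+\epsilon_*d$. Each $\hat V_{i,0}$ is a function of $T$. For retained users,
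$$\begin{aligned}
I(X_k;D_k|T,Q)&\lesssim I(X_k;U_k+Z_k'|T,Q)\\
&\le I(X_k;\bar U_k+Z_k'|T,Q)\\
&\le I(X_k;\bar U_k+Z'_k|Q)+I(T;\Omega_k|Q)\\
&\lesssim I\Big(X_k;\sum_iG_{ki}\bar A_iY_i+Z_k'\,\Big|\,Q\Big).
\end{aligned}$$
The first line is Lemma 1(ii). The second holds because $U_k$ is $\bar U_k$ plus independent noise. The third holds because $(X_k,\bar U_k+Z_k')$ can be simulated from $\Omega_k$. The last uses Lemma 1(ii) and (16).

The users that are not retained account for at most $L^2Kd/M$ nats. Without any conditioning, the original information satisfies
$$I(X_k;D_k)\le I(X_k;S,T,Q)+I(X_k;D_k|S,T,Q).$$
Since the sources are independent, the first terms on the right sum to at most $(3\sigma+\epsilon_*)Kd$.

It remains to obtain an admissible scheme. Let $\Upsilon$ consist of $S$, $Q$ and the random parameters. Let the $\bar X_j$ be the centered sources, which are independent given $\Upsilon$. Two adjustments are needed.

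1. The variable $Q$ also contains observations of the Gaussian atoms. By Talagrand's inequality, these atoms can be coupled to standard Gaussian vectors independent of $(\Upsilon,\bar X)$, with total mean squared distance at most $2I(\xi;Q)$. We use the latter as the physical noises. This leaves each $q_i$ unchanged.
2. We multiply $\bar A_i$ by $\min(1,\sqrt{d/q_i})$, so that relay $i$ meets its power constraint.

By (15) and (16), these adjustments change the destination signals by at most $\epsilon_*d$ in average mean square. One more use of Lemma 1(ii) bounds the total loss by
$$Kd\Big(3\sigma+\frac{L^2}M+c\sqrt{w_0}+cw_0+\epsilon_*\Big).$$
By the order in which the parameters were chosen, this is at most $\varepsilon Kd$. ∎

### Proof of Theorem 2

The networks are $L$-dense for some fixed $L$ and all large $K$. If the receiver impairments are positive, $L$ does not depend on the powers. By Theorem 1, it suffices to find the sum capacity with linear relays.

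Since the channels are unitary, the total noise on each hop is white. Scalar AF, with complex conjugation in the case of $U^T$, creates $K$ parallel links. Time sharing between power levels therefore achieves $\frac12\hat f(x_1,x_2)$ nats per channel use and pair.

For the converse, let the nodes within each layer cooperate. The result is a linear MIMO relay channel, which we diagonalize as in [26]. After normalization,
$$D=A(X+Z)+Z'\in\mathbb R^{Kd},\qquad \mathrm{tr}\,\Sigma_1\le x_1Kd,\qquad \mathrm{tr}\,\Sigma_2\le x_2Kd,$$
where $\Sigma_1=\mathrm{Cov}X$ and $\Sigma_2=(I+\Sigma_1)^{1/2}A^TA(I+\Sigma_1)^{1/2}$. Put $E_\ell=\Sigma_\ell(I+\Sigma_\ell)^{-1}$. Gaussian inputs are optimal, so
$$I(X;D)\le\frac12\log\frac{\det(I+\Sigma_2)}{\det(I+AA^T)}=-\frac12\log\det(I-E_1E_2).$$
By Horn's inequality, the eigenvalues of $E_1E_2$ are log-majorized by the products of the ordered eigenvalues of $E_1$ and $E_2$. The function $s\mapsto-\log(1-e^s)$ is convex and increasing. Writing $\lambda_l$ for the ordered eigenvalues, we get
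$$I(X;D)\le\frac12\sum_lf\big(\lambda_l(\Sigma_1),\lambda_l(\Sigma_2)\big)\le\frac{Kd}2\hat f(x_1,x_2).$$
Fano's inequality completes the converse.

Finally, let $\gamma_{\rm AF}\ge e-1$ and $(\mu,\nu)=\nabla f(x_1,x_2)$. The level set $xy/(1+x+y)=s$ is the hyperbola $(x-s)(y-s)=s(1+s)$. On it, the maximum of $f(x,y)-\mu x-\nu y$ is
$$g(s)=\log(1+s)-(\mu+\nu)s-2\sqrt{\mu\nu\,s(1+s)} .$$
The function
$$(1+s)g'(s)=1-(\mu+\nu)(1+s)-\sqrt{\mu\nu}\,\sqrt{4(1+s)^2+1+1/s}$$
is concave, because the last root is the Euclidean norm of a vector of nonnegative convex functions. It is negative near $0$ and near $\infty$. Thus $g$ decreases, possibly increases, and then decreases.

The point $s=\gamma_{\rm AF}$ is critical, and the maximum on its level set is attained at $(x_1,x_2)$. Moreover,
$$g(\gamma_{\rm AF})=\log(1+\gamma_{\rm AF})-\frac{\gamma_{\rm AF}}{1+x_1}-\frac{\gamma_{\rm AF}}{1+x_2}>\log(1+\gamma_{\rm AF})-1\ge0=g(0).$$
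This point is therefore the global maximum of $g$. The tangent plane at $(x_1,x_2)$ lies above $f$, so $\hat f(x_1,x_2)=f(x_1,x_2)$. ∎
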